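# Kepler Recurrences of Rydberg Excitons in Cu₂O: Separating Second Harmonic Generation from Secondary Emission without Time Resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-photon excitation of Rydberg excitons in Cu₂O produces a prompt second-harmonic (SHG) peak followed by delayed secondary emission (SE). The two have so far been separated with a streak camera, a method that fails below $n=5$. We show, in a multichannel quantum-defect model, that the time-integrated spectrum is enough. When excitation and emission couple to the same exciton amplitude, the SHG intensity is the geometric mean of the spectrum over one Rydberg period, and the SE intensity is the arithmetic mean minus the geometric mean. This holds for any number of series, any quantum defects and any damping. We bound the errors due to finite $n$ and to unequal couplings, and derive a sharp ceiling on the SE/SHG ratio. In the model, SE is the train of Kepler recurrences of the electron–hole pair. The predicted delays, 2.2 ps for $5S$ and 15 ps for $9S$, are close to the reported 2 ps and 14 ps.

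## I. Introduction

The yellow excitons of Cu₂O form a long Rydberg series with strong mutual interactions [1]. Its even-parity members are studied by driving a two-photon transition and collecting the quadrupole emission at twice the pump frequency [2,3]. Picosecond pulses have given access to their lifetimes and quantum beats [4].

Morin *et al.* [5] found two components in this emission. One follows the pump and is nearly insensitive to temperature. The other peaks several picoseconds later and is quenched by heat and defects. They assigned the first to a virtual SHG process and the second to SE from real excitons, and separated them by subtracting a Gaussian from each time trace. For $n<5$ the subtraction is unreliable, and the SE/SHG ratio had to be extrapolated from higher states. They attributed the delay to half a period of the $nS$–$nD$ beat.

The same subtraction underlies recent work on exciton momentum transfer [6]. In the spectral domain, Farenbruch *et al.* [7] treat the emission as fully coherent, and estimate a nonresonant part from the lower envelope of the spectrum. Neither procedure relates the spectrum to the weight of the prompt peak.

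Several tools for finding such a relation exist. Quantum-defect amplitudes were expanded in classical returns by Alber, Ritsch and Zoller [8]. Excitonic wave packets are known in quantum wells [9], and classical orbits have been identified in Cu₂O spectra [10]. Reading an energy-averaged amplitude as a prompt process goes back to nuclear reaction theory [11]. Geometric means of spectra appear in the Szegő–Kolmogorov prediction formula [12].

In this work, we combine these ideas with a flux identity that prevents the emission amplitude from vanishing in a complex domain. The result is a separation rule that needs no phase measurement, time resolution or line fitting, together with bounds on its errors and on the SE yield. The work is theoretical, and all experimental numbers are taken from the literature.

## II. Model

Let $E$ be the two-photon energy, $E_g$ the gap and $\mathrm{Ry}$ the exciton Rydberg energy. We define the effective quantum number, the Kepler period and the orbital phase factor:

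$$
\nu=\sqrt{\frac{\mathrm{Ry}}{E_g-E}},\qquad T_K=h\frac{d\nu}{dE}=\frac{h\nu^3}{2\,\mathrm{Ry}},\qquad z=e^{2\pi i\nu}. \tag{1}
$$

The pair has $N$ radial channels, such as the $S$ and $D$ components of $\Gamma_5^+$ symmetry, with angular momenta $\ell<\nu$. For weak pumping its wave function $u(r)\in\mathbb C^N$ obeys, in exciton units,

$$
\Big[-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}-\frac2r+V(r)-i\Gamma(r)+\frac1{\nu^2}\Big]u=j(r),\qquad \chi=b+\int m^\dagger u\,dr. \tag{2}
$$

Here $j$ is the two-photon vertex, $m$ the emission vertex and $b$ a smooth background. The bounded Hermitian matrices $V$ and $\Gamma\ge0$ describe channel mixing and loss. The functions $j,m,V,\Gamma$ vanish outside a core $r<r_0$ and are otherwise arbitrary. The emitted spectrum, divided by that of the frequency-doubled pump, is $I=|\chi|^2$.

Outside the core, $u$ consists of outgoing and incoming Coulomb waves with amplitudes $a_+$ and $a_-$. We impose

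$$
a_-=-z\,U a_+,\qquad \|U\|\le\rho\le1. \tag{3}
$$

For $U=1$ this is the exact condition that $u$ decays at infinity [13]. A general $U$ models the damping, shifts and mixing acquired on the outer orbit. We assume that the pump excites the series and that every line has a nonzero width.

We call the vertices *matched* if $m=j$ and $\operatorname{Im}b\ge0$. A constant factor between $m$ and $j$ only rescales $\chi$. Matching is the natural first approximation, because two-photon absorption and quadrupole emission both probe the envelope at $r=0$ [7].

## III. Results and Discussions

Solving Eqs. (2) and (3) gives (Sec. S1)

$$
\chi=X(z)=\sum_{k\ge0}c_kz^k,\qquad c_k=w^\dagger U(SU)^{k-1}v\quad(k\ge1). \tag{4}
$$

The amplitude $c_0$, the vectors $v,w$ and the scattering matrix $S$ belong to the core. They do not depend on $U$, and they vary smoothly with energy. The Rydberg structure comes from $z$, which circles the origin once per level spacing.

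The $k$-th term of Eq. (4) is emitted with a group delay $kT_K$ (Sec. S5). Thus $c_0$ is radiated as the pair is created, and $c_k$ when it returns to the core for the $k$-th time. At large $n$, the time trace integrated over one level spacing is

$$
I(t)\propto\sum_{k\ge0}|c_k|^2\,|g(t-kT_K)|^2, \tag{5}
$$

where $g$ is the pulse shape after the spectrometer. The intensities that a time-resolved measurement aims to extract are therefore

$$
I_{\rm SHG}=|c_0|^2,\qquad I_{\rm SE}=\sum_{k\ge1}|c_k|^2,\qquad R=I_{\rm SE}/I_{\rm SHG}.
$$

Equation (5) shows why temporal separation stops at $n=5$: the pulse must be shorter than $T_K$, however long the lifetime $\tau$ may be. Table I gives $T_K=1.0$ ps for $4S$, although $\tau=5.1$ ps. For a 2 ps response and a single series, Eq. (5) makes the peak at $t=0$ overestimate $I_{\rm SHG}$ by up to about 11% for $5S$, but by up to a factor of about 2.7 for $4S$.

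**Table I.** Kepler periods for $\nu=n-0.56$ and $\mathrm{Ry}=81.8$ meV. This $\mathrm{Ry}$ follows from the 3.00 meV interval between $5S$ and $9S$. The quantum defect, energies and lifetimes are from Ref. [4], and $T_{SD}=h/(E_{nD}-E_{nS})$ uses the upper $D$ line.

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $T_K$ (ps) | 1.03 | 2.21 | 4.07 | 6.75 | 10.4 | 15.2 |
| $\tau$ (ps) | 5.1 | 11.4 | 19 | 20 | 21.5 | 22 |
| $T_K/\tau$ | 0.20 | 0.19 | 0.21 | 0.34 | 0.48 | 0.69 |
| $4/(e^{T_K/\tau}-1)$ | 18 | 19 | 17 | 10 | 6.4 | 4.0 |
| $T_{SD}/2$ (ps) | 1.8 | 3.9 | 9.0 | 16 | 19 | 26 |

Our main result removes the need for time resolution. Let $\langle\cdot\rangle$ be the average over one period of $\nu$, with the core data and $U$ held fixed, and put $\mathcal A=\langle I\rangle$ and $\mathcal G=\exp\langle\ln I\rangle$. For matched vertices,

$$
\boxed{\;I_{\rm SHG}=\mathcal G,\qquad I_{\rm SE}=\mathcal A-\mathcal G,\qquad R=\frac{\mathcal A}{\mathcal G}-1.\;} \tag{6}
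$$

The reason is that the pair can only take energy from its source. This forces $\operatorname{Im}X>0$ for $|z|<1$, so $X$ has no zero there and Jensen's formula applies (Sec. S2). The lines may overlap and interfere in any way. Equation (6) survives a coherent average over disorder and single-pass propagation through an absorbing, phase-mismatched slab. The Fourier coefficients of $\ln I$ also determine every ratio $c_k/c_0$, and hence the whole trace (5).

Part of the result needs no assumption on the vertices. In all cases

$$
I_{\rm SHG}\le\mathcal G,\qquad R\ge\mathcal A/\mathcal G-1. \tag{7}
$$

These inequalities remain true with finite spectrometer resolution, an incoherent sum over sample regions, or added luminescence counted as SE. For a reciprocal medium with a vertex mismatch $\epsilon<1$, defined in Sec. S2, the bound is two-sided:

$$
\mathcal G\,\min(1,\kappa)^{2N}\le I_{\rm SHG}\le\mathcal G,\qquad \kappa=\frac{1-\epsilon}{\rho(1+\epsilon)}. \tag{8}
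$$

In particular, Eq. (6) stays exact for $\epsilon\le(1-\rho)/(1+\rho)$.

In a real spectrum the coefficients drift with energy, so that $\chi=X(\nu,e^{2\pi i\nu})$. A triangular window centered on any $\nu_0$ cancels this drift to first order. For matched vertices and $\rho<1$,

$$
\left|\int_{-1}^{1}(1-|x|)\ln I(\nu_0+x)\,dx-\ln I_{\rm SHG}(\nu_0)\right|\le\frac1{12}\max_{|\nu-\nu_0|\le1,\ |z|=1}\left|\partial_\nu^2\ln|X(\nu,z)|^2\right|. \tag{9}
$$

The right side is $O(\nu_0^{-4})$ if $U$ is smooth in energy up to the gap. For a hydrogenic series with $T_K/\tau=0.2$, the error in $I_{\rm SHG}$ is below 0.7% at $\nu_0=4$ and below 4% at $\nu_0=3$ (Sec. S3). The method thus reaches states for which the temporal subtraction fails.

There are two practical limits. In real Cu₂O the green $1S$ exciton perturbs the series near $n=3$, where the error can exceed the hydrogenic estimate. Also, $\mathcal G$ is sensitive to the minima between lines, so stray light must be removed carefully (Sec. S4).

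The flux identity also limits the delayed signal. For matched vertices, let $\theta=\arg c_0$ and $\lambda=\|SU\|\le\rho$, with $\lambda<1$. Then

$$
|c_k|^2\le4\sin^2\!\theta\;\rho^2\lambda^{2k-2}\,I_{\rm SHG},\qquad R\le\frac{4\rho^2\sin^2\theta}{1-\lambda^2}. \tag{10}
$$

No single recurrence can carry more than four times the prompt energy. For one series, with $\lambda^2=e^{-T_K/\tau}$, the ratio is exactly

$$
R=\frac{K}{e^{T_K/\tau}-1}, \tag{11}
$$

where $K$ depends only on the core. A lossless core with real $b$ gives $K=4\sin^2\theta$ and attains both bounds in Eq. (10). In that case Eq. (6) simplifies to $I_{\rm SHG}=\sqrt{I_{\max}I_{\min}}$.

We now compare with the observations of Ref. [5], starting with temperature. Losses on the outer orbit leave $c_0$ exactly unchanged. Losses in the core change it smoothly, with no resonant denominator. This accounts for a nearly constant SHG while SE is quenched. If $1/\tau=(1+Ae^{-E_a/k_BT})/\tau_0$ and $T_K\ll\tau$, Eq. (11) takes the Mott–Seitz form fitted in Ref. [5]. We do not derive $E_a$.

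Read in the spectral domain, the same fact is a sum rule: *$\langle\ln I\rangle$ is unchanged by any broadening or shift acquired outside the core.* The lower envelope of the spectrum has no such invariance. For one series with a lossless core, real $b$ and $\theta=\pi/2$,

$$
I_{\min}=I_{\rm SHG}\tanh^2(T_K/4\tau),
$$

which is only $I_{\rm SHG}/400$ at $T_K/\tau=0.2$. A clear prompt peak [5] is therefore compatible with a very low spectral floor [7]. As the lines broaden, the floor rises towards $I_{\rm SHG}$. This agrees qualitatively with the pump-like spectra found at high power in Ref. [7].

Both components belong to one coherent polarization, which explains their common direction and optical polarization. A Gaussian pump with waist $w_0=5$ µm [6] at $\lambda_p=1142$ nm gives a second-harmonic half-angle $\lambda_p/(\sqrt2\pi w_0)=2.9^\circ$. The measured value is about $3^\circ$ for both components [5].

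The dependence on $n$ follows as well. One period of $\nu$ spans an energy $2\,\mathrm{Ry}/\nu^3$. If $\tau\propto\nu^3$, both integrated signals therefore scale as $\nu^{-3}$ and $R$ is independent of $n$, as reported for the best crystal region. Table I shows that $T_K/\tau$ is indeed constant for $n=4$–6. The lifetime plateau of Ref. [4] would lower $R$ about fourfold by $n=9$.

Finally, we turn to the delay. Unless $c_1$ happens to cancel, the first delayed pulse arrives at $T_K$, whatever the damping. This gives 2.2 ps for $5S$ and 15 ps for $9S$, with no parameter fitted to the time traces. The reported delays are about 2 ps and 14 ps, and they do not depend on crystal quality [5].

The $S$–$D$ beat plays a different role. For matched vertices, a lossless core and $U=\rho$,

$$
|c_k|^2=4\rho^{2k}\left[C_S^2+C_D^2+2C_SC_D\cos\frac{2\pi kT_K}{T_{SD}}\right],\qquad C_S,C_D\ge0. \tag{12}
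$$

The beat is an envelope of the recurrence train, and it has a *minimum* at $T_{SD}/2$. A maximum there would require weights of opposite sign, and hence strongly mismatched vertices.

The two times can be numerically close, because $T_{SD}/2=T_K/(2|\delta_S-\delta_D|)$ and the quantum defects differ by up to about one half. Reference [5] quotes 3–15 ps for $T_{SD}/2$, while the line positions of Ref. [4] give the longer values in Table I. A direct test is to look for recurrences along the curves $t=kT_K(E)$ in a streak image.

## IV. Conclusion

Within a multichannel quantum-defect model, SHG and SE are the direct term and the Kepler recurrences of a single response. For matched vertices their intensities follow from two means of a time-integrated spectrum. For general vertices the same means give rigorous bounds. The model also gives the delay, the breakdown of temporal separation below $n=5$, the contrasting temperature dependences and a sharp ceiling on the SE yield.

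The treatment is linear in the two-photon drive, so it does not explain the equal saturation powers of Ref. [5]. The stronger SHG and steeper $n$ scaling in poor crystal regions would require a microscopic model of the defects. Equation (6) has not yet been applied to measured spectra. It can be tested by comparing $\mathcal A/\mathcal G-1$ with the streak-camera ratio on the same spot for $n\ge5$, before using it at lower $n$.

---

# Supplemental Material

## S1. Scattering representation

We use one result of quantum-defect theory [13]. For $\nu>\ell$ the radial Coulomb equation has real solutions $s,c$ which, at fixed $r$, are smooth in energy up to threshold. They can be normalized so that $cs'-sc'=1$. The solution that decays at infinity is proportional to $s\cos\pi\nu-c\sin\pi\nu$.

Put $\phi_\pm=c\pm is$ in each channel, and write $u=\phi_+a_++\phi_-a_-$ for $r\ge r_0$. The decaying solution is proportional to $\phi_+-z\phi_-$, which is Eq. (3) with $U=1$. The normalization gives

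$$
\operatorname{Im}(u^\dagger u')=\|a_+\|^2-\|a_-\|^2 .
$$

Let $u$ solve Eq. (2) and be regular at the origin. Multiply by $u^\dagger$, integrate by parts over $(0,r_0)$ and take the imaginary part. This gives the flux identity

$$
\operatorname{Im}\int j^\dagger u\,dr=\|a_+\|^2-\|a_-\|^2+\int u^\dagger\Gamma u\,dr. \tag{S1}
$$

For $j=0$, the regular solutions form an $N$-dimensional space, and Eq. (S1) gives $\|a_+\|\le\|a_-\|$. If $a_-=0$, then $u$ vanishes outside the core, and hence everywhere. The map $u\mapsto a_-$ is therefore bijective.

With the source restored, there is then exactly one regular solution for each $a_-$. By linearity,

$$
a_+=v-Sa_-,\qquad \chi=c_0-w^\dagger a_-,\qquad \|S\|\le1. \tag{S2}
$$

These quantities involve only the region $r\le r_0$. Inserting Eq. (3) gives $a_+=(1-zSU)^{-1}v$ and

$$
X(z)=c_0+z\,w^\dagger U(1-zSU)^{-1}v. \tag{S3}
$$

Its expansion is Eq. (4). The two assumptions stated after Eq. (3) mean that $v\ne0$ and that all eigenvalues of $SU$ have modulus below one. Thus $X$ is analytic on the closed unit disk.

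The construction holds for complex $z$ at fixed real energy. For matched vertices, Eq. (S1) then gives

$$
\operatorname{Im}X(z)\ge(1-\rho^2|z|^2)\,\|a_+\|^2>0\qquad\text{for }|z|<1/\rho. \tag{S4}
$$

## S2. Separation of SHG and SE

### Matched and general vertices

Parseval's identity gives $\mathcal A=I_{\rm SHG}+I_{\rm SE}$. Jensen's formula [14] states that if $X$ is analytic on the closed unit disk, with $X(0)\ne0$ and zeros $z_i$ in the open disk, then

$$
\exp\langle\ln|X|^2\rangle=|X(0)|^2\prod_i|z_i|^{-2}. \tag{S5}
$$

This proves Eq. (7), which is trivial if $X(0)=0$. For matched vertices, Eq. (S4) excludes all such zeros, which proves Eq. (6).

An average of $X$ over a distribution of $U$ with $\|U\|\le\rho<1$ is still analytic. It has a positive imaginary part and the same $c_0$. Equation (6) therefore holds for the disorder-averaged amplitude.

In the absence of zeros we can write $\ln X=\ln c_0+\sum_{k\ge1}d_kz^k$, with $d_k=\langle z^{-k}\ln I\rangle$. Comparing coefficients in $X'=X(\ln X)'$ gives the standard minimum-phase recursion

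$$
c_k=\sum_{p=1}^k\frac pk\,d_p\,c_{k-p}.
$$

### Incoherent sums and spectral resolution

Suppose $I=\sum_iI_i+B$, with $I_i=|X_i|^2$ and a background $B\ge0$. The inequality between geometric and arithmetic means gives

$$
\sum_i\frac{\mathcal G[I_i]}{\mathcal G[I]}=\sum_i\mathcal G[I_i/I]\le\sum_i\langle I_i/I\rangle\le1 .
$$

Hence $\mathcal G[I]\ge\sum_i|X_i(0)|^2$. Convolution with a normalized instrument profile preserves $\mathcal A$, and it cannot lower $\mathcal G$ because the logarithm is concave. Equation (7) holds in both situations.

### Mismatched vertices

Assume reciprocity: $m$ and $j$ are real, and $V$, $\Gamma$ and $U$ are symmetric. Put $p=(m+j)/2$ and $q=(m-j)/2$, and let $u_p,u_q$ be the solutions with these sources.

By Green's identity, $\int(q^Tu_p-p^Tu_q)\,dr$ is proportional to $a_{p+}^T(U-U^T)a_{q+}$, which is zero. The cross terms in $\int(p+q)^T(u_p-u_q)\,dr$ therefore cancel, and $X=X_+-X_-$ with

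$$
X_+=b+i\beta_-+\int p^Tu_p\,dr,\qquad X_-=i\beta_-+\int q^Tu_q\,dr,\qquad \beta_-=\max(0,-\operatorname{Im}b).
$$

By Eq. (S1), both $\operatorname{Im}X_\pm$ are nonnegative harmonic functions for $|z|<1/\rho$. We define the mismatch by

$$
\epsilon^2=\operatorname{Im}X_-(0)/\operatorname{Im}X_+(0).
$$

With $x=\rho|z|$, Harnack's inequality gives

$$
\operatorname{Im}X_+(z)\ge\frac{1-x}{1+x}\operatorname{Im}X_+(0),\qquad \operatorname{Im}X_-(z)\le\frac{1+x}{1-x}\operatorname{Im}X_-(0).
$$

At a zero of $X$ the two left sides are equal. This requires $(1-x)/(1+x)\le\epsilon$, that is, $|z|\ge\kappa$. By Eq. (S3), $X$ is a polynomial of degree at most $N$ divided by $\det(1-zSU)$, so it has at most $N$ zeros. Equation (S5) now gives Eq. (8).

### Propagation

For an undepleted pump and a single pass through a thickness $L$, the transmitted amplitude is proportional to

$$
X(z)\int_0^Le^{i\Delta k(z)x}dx=X(z)\,\frac{e^{i\Delta k(z)L}-1}{i\Delta k(z)},\qquad \Delta k=k_{2\omega}-2k_\omega .
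$$

The crystal is transparent at the pump frequency. Its dielectric function at $2\omega$ is an absorbing background plus a matched response of the $P$ series. Equation (S4) then gives $\operatorname{Im}\Delta k>0$ throughout the disk.

Thus $|e^{i\Delta kL}|<1$, and the extra factor is analytic and has no zeros. Equation (6) applies to the transmitted light, with its own prompt amplitude. Equations (10)–(12) carry over when the modulation of this factor by the $P$ lines is negligible.

## S3. Error at finite $n$

Let $\Lambda(x)=1-|x|$ on $[-1,1]$, and let $f$ have period one. Folding $[-1,0]$ onto $[0,1]$ gives

$$
\int\Lambda f\,dx=\int_0^1f\,dx,\qquad \int x\Lambda f\,dx=\int_0^1[x(1-x)+(x-1)x]f\,dx=0. \tag{S6}
$$

Put $\mathcal L(\nu,z)=\ln|X(\nu,z)|^2$, and let $M$ be the maximum in Eq. (9). Taylor's theorem in the first argument gives

$$
\mathcal L(\nu_0+x,z)=\mathcal L(\nu_0,z)+x\,\partial_\nu\mathcal L(\nu_0,z)+r(x),\qquad |r(x)|\le Mx^2/2.
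$$

Set $z=e^{2\pi i(\nu_0+x)}$ and integrate against $\Lambda$. By Eqs. (S6) and (6), the first term gives $\ln I_{\rm SHG}(\nu_0)$ and the second gives zero. Since $\int x^2\Lambda\,dx=1/6$, the remainder is at most $M/12$. This proves Eq. (9). The same argument applies to $\mathcal A$, with $|X|^2$ in place of $\mathcal L$.

In terms of the energy $\eta=-1/\nu^2$, we have $\partial_\nu^2=4\nu^{-6}\partial_\eta^2-6\nu^{-4}\partial_\eta$. If $X$ is twice continuously differentiable in $\eta$ and bounded away from zero up to threshold, then $M=O(\nu^{-4})$.

For a hydrogenic series with contact vertices, Tanguy's formula [15] gives

$$
\chi=\beta-C\cot\pi\nu+\frac C\pi\,y(\nu),\qquad y=\ln\nu-\psi(\nu)-\frac1{2\nu},
$$

where $\beta$ is real and $\psi$ is the digamma function. By Eq. (S7) below, damping with $U=\rho$ replaces $-\cot\pi\nu$ by $i(1+\rho z)/(1-\rho z)$. Hence $|X|\ge C\mu/\pi$ on the unit circle, with $\mu=\pi(1-\rho)/(1+\rho)$.

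Binet's formula reads

$$
y(\nu)=2\int_0^\infty\frac{t\,dt}{(t^2+\nu^2)(e^{2\pi t}-1)}.
$$

Differentiating under the integral and using $\int_0^\infty t\,dt/(e^{2\pi t}-1)=1/24$ gives $|y'|\le1/(6\nu^3)$ and $|y''|\le1/(2\nu^4)$. Since $\partial_\nu^2\mathcal L=2\operatorname{Re}[\partial_\nu^2X/X-(\partial_\nu X/X)^2]$,

$$
\frac M{12}\le\frac1{12\mu(\nu_0-1)^4}+\frac1{216\mu^2(\nu_0-1)^6}.
$$

For $\rho^2=e^{-0.2}$ we have $\mu=0.157$. The bound is then 0.036 at $\nu_0=3$ and 0.0068 at $\nu_0=4$.

## S4. Ceiling and closed forms

For matched vertices, Eqs. (S1) and (S2) give, for every $a_-$,

$$
\operatorname{Im}c_0-\operatorname{Im}(w^\dagger a_-)\ge\|v-Sa_-\|^2-\|a_-\|^2 .
$$

The choice $a_-=0$ gives $\|v\|^2\le\operatorname{Im}c_0$. The choice $a_-=iw/2$ gives $\|w\|^2\le4\operatorname{Im}c_0$. Equation (4) then yields $|c_k|\le2\rho\lambda^{k-1}\operatorname{Im}c_0$, and summing the squares proves Eq. (10). The factor 2 is the one in Carathéodory's classical coefficient inequality.

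For $N=1$ we have $|c_k|^2=|wv/S|^2\lambda^{2k}$. This gives Eq. (11) with $K=|wv/(Sc_0)|^2$.

Now take matched vertices with $\Gamma=0$, real $b$ and $U=\rho$. Then $S$ is unitary, and its eigenvalues $e^{2\pi i\delta_\alpha}$ define the quantum defects. Let $C_\alpha=|v_\alpha|^2$ in its eigenbasis, and put $\zeta_\alpha=\rho ze^{2\pi i\delta_\alpha}$. Equation (S1) becomes

$$
\operatorname{Im}X=\sum_\alpha C_\alpha\frac{1-|\zeta_\alpha|^2}{|1-\zeta_\alpha|^2}.
$$

An analytic function is fixed by its imaginary part up to a real constant $\beta$, so

$$
X=\beta+i\sum_\alpha C_\alpha\frac{1+\zeta_\alpha}{1-\zeta_\alpha},\qquad c_k=2i\rho^k\sum_\alpha C_\alpha e^{2\pi ik\delta_\alpha}\quad(k\ge1). \tag{S7}
$$

Two channels give Eq. (12). One channel gives $c_0=\beta+iC$ and $|c_k|=2C\rho^k$, which is equality in Eq. (10).

For one channel, $X$ traces a circle with center $\beta+iC(1+\rho^2)/(1-\rho^2)$ and radius $2C\rho/(1-\rho^2)$. The product of its largest and smallest distances from the origin is

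$$
|\text{center}|^2-\text{radius}^2=\beta^2+C^2=|c_0|^2 .
$$

This proves $\sqrt{I_{\max}I_{\min}}=I_{\rm SHG}$. For $\beta=0$ the smallest distance is $C(1-\rho)/(1+\rho)=C\tanh(T_K/4\tau)$.

To assess stray light, take $\beta=0$ and $\rho\to1$, and add a constant $B$ to the spectrum. The standard average $\langle\ln(C^2\cot^2\pi\nu+B)\rangle=2\ln(C+\sqrt B)$ gives $\mathcal G=(\sqrt{I_{\rm SHG}}+\sqrt B)^2$. An unsubtracted floor of $0.01\,I_{\rm SHG}$ thus raises $\mathcal G$ by 21%.

## S5. Time traces

Let $f(E'-E)$ be the combined spectral amplitude of the doubled pump and the spectrometer, centered at $E$. The $k$-th term of Eq. (4) produces the field

$$
e_k(t)=\int dE'\,f(E'-E)\,c_k(E')\,e^{2\pi ik\nu(E')}\,e^{-iE't/\hbar}.
$$

By Parseval's identity, its mean arrival time is exactly

$$
\bar t_k=\frac{\int|fc_k|^2\left[kT_K(E')+\hbar\,\partial_{E'}\arg(fc_k)\right]dE'}{\int|fc_k|^2\,dE'} .
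$$

The phase of $f$, including any chirp, adds the same group delay to every term. The phase of $c_k$ adds the drift of the core and of $U$, which is small compared with $kT_K$ when these vary little over a level spacing.

If we freeze $c_k$ and linearize $\nu$ across the filter, then

$$
e_k(t)=e^{-iEt/\hbar}\,c_k\,e^{2\pi ik\nu(E)}\,g(t-kT_K),\qquad g(t)=\int f(x)e^{-ixt/\hbar}dx .
$$

Averaging $|\sum_ke_k|^2$ over one period of $\nu(E)$ removes all cross terms and gives Eq. (5).

For a bandwidth of $\Delta\nu$ level spacings, the neglected phase is $3\pi k\,\Delta\nu^2/\nu$ to leading order. It vanishes at large $n$ for fixed $k$ and $\Delta\nu$. At the experimental $n$ it stretches the recurrences. It does not affect the energy of each term, the exact formula for $\bar t_k$, or Eqs. (6)–(12).

The overlap estimates in Sec. III use Eq. (5) at $t=0$, with a Gaussian $|g|^2$ of 2 ps full width at half maximum and $|c_k/c_0|^2=4e^{-0.2k}$.

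## References

[1] T. Kazimierczuk *et al.*, Nature **514**, 343 (2014).

[2] J. Mund *et al.*, Phys. Rev. B **98**, 085203 (2018).

[3] J. P. Rogers *et al.*, Phys. Rev. B **105**, 115206 (2022).

[4] P. Chakrabarti, K. Morin, D. Lagarde, X. Marie and T. Boulier, arXiv:2410.07355.

[5] K. Morin *et al.*, arXiv:2601.05372. All comparisons refer to version 1. A later version carries the subtitle *Prompt and Delayed Responses under Resonant Two-Photon Excitation*.

[6] P. Chakrabarti *et al.*, arXiv:2612.43886.

[7] A. Farenbruch *et al.*, arXiv:2608.08705.

[8] G. Alber, H. Ritsch and P. Zoller, Phys. Rev. A **34**, 1058 (1986); G. Alber and P. Zoller, Phys. Rep. **199**, 231 (1991).

[9] J. Feldmann *et al.*, Phys. Rev. Lett. **70**, 3027 (1993).

[10] J. Ertl *et al.*, arXiv:2006.08955; Phys. Rev. Lett. **129**, 067401 (2022).

[11] F. L. Friedman and V. F. Weisskopf, in *Niels Bohr and the Development of Physics* (Pergamon, 1955).

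[12] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

[13] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).

[14] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, 1987), Theorem 15.18.

[15] C. Tanguy, Phys. Rev. Lett. **75**, 4090 (1995).
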